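\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ys}{\mathcal{Y}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Recurrence and transience of chained equations and data augmentation algorithms for multivariate normal imputation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multiple imputation is usually carried out by running a Markov chain, and its theory presupposes that the chain has a stationary distribution. We determine when this is true for chained linear regressions, data augmentation and monotone data augmentation under the usual noninformative priors. The missing data pattern is arbitrary, provided that each variable is observed often enough. For almost all data, the standard algorithms have a stationary distribution if and only if the complete cases outnumber the variables. Otherwise, however large the sample, chained equations are null recurrent, and only $T^{1/2+o(1)}$ of the first $T$ completed datasets stay a fixed small distance away from collinearity. Data augmentation under the Jeffreys prior is then transient, and the imputed variables become collinear almost surely. The standard chained equations lie exactly on the boundary of stability: subtracting one degree of freedom in each variance draw restores convergence, even without complete cases.
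\end{abstract}

\section{Introduction}\label{intro}

Multiple imputation \cite{rubin} is a routine way of handling missing values in clinical studies and surveys. For continuous variables with a nonmonotone pattern, the imputations are commonly generated by one of two iterative methods. The chained equations (CE \cite{raghu,buuren}) algorithm imputes each variable in turn from a Bayesian linear regression on all the others. The data augmentation (DA \cite{tanner,schafer}) algorithm alternates between the parameters and the missing values of a multivariate normal model. Its monotone version (MDA \cite{schafer,tang}) conditions only on the values needed to make the pattern monotone. The default priors in these algorithms are improper.

Liu {\it et al} \cite{liu} identify two basic questions about iterative imputation: under what conditions the chain converges to a stationary distribution, and what properties that distribution has. They study the second question under the assumption of positive Harris recurrence. Hughes {\it et al} \cite{hughes} give conditions under which CE agrees with imputation from a joint model. Zhu and Raghunathan \cite{zhu} study convergence when each subject misses at most one variable, and a recent analysis \cite{population} treats CE at the population level. For DA, Li, Qin and Jones \cite{li} obtain sufficient conditions for ergodicity with normal scale mixture errors. Their conditions require a monotone part of the observed data with more complete cases than variables.

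These results leave the first question open even for linear regressions. The case of few complete records is of particular interest, since it is typical of wide datasets and of planned missingness designs. Erratic behavior has been seen in simulations when two variables are never observed together \cite{buuren}, but there the model is not identified. One might expect the problem to disappear once every pair of variables is observed in many subjects. A Gibbs sampler may run without visible difficulty when its target is improper \cite{hobert}, so inspection of the output cannot decide the matter.

This article answers the first question for the normal linear model, and shows that the expectation is wrong. Stability is governed by the number of complete cases and the exponent of the prior. We classify each of the three algorithms as positive recurrent, null recurrent or transient, and find the exponent of the occupation time in the null recurrent case.

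Section \ref{review} reviews the factorization of the posterior for monotone data. Section \ref{main} expresses all three algorithms through this factorization and states the classification. It is proved in Section \ref{proof}, with the supporting calculations placed in the Appendix. Section \ref{examples} gives two examples.

We use the following notation. The determinant and the smallest eigenvalue of a symmetric matrix $A$ are $|A|$ and $\lambda(A)$. For a set $I$ of subjects, $X_I$ consists of the corresponding rows of $X$. The normal density is written $N(\cdot|\mu,\Sigma)$, and the Euclidean norm of a vector $r$ is $|r|$. The letters $c$ and $C$ stand for positive constants, which may depend on the observed data and change from line to line. We write $u\asymp v$ if $cv\le u\le Cv$.

\section{Review of the normal imputation model}\label{review}

\subsection{The model and the prior}

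Let $Y$ be an $n\times p$ data matrix with $p\ge2$ and at least one missing entry. Let $X$ be a fully observed $n\times q$ matrix of covariates, usually including an intercept. The imputation model takes the rows $Y_i$ to be independent $N(B'x_i,\Sigma)$ vectors. The prior for $\theta=(B,\Sigma)$ is
$$ |\Sigma|^{-b/2}\,dB\,d\Sigma $$
for a real number $b$. The usual Jeffreys prior has $b=p+1$. We will see that the standard CE algorithm has $b=2$.

Let $O_j$ be the set of subjects for whom variable $j$ is observed, and let $\Cs=\bigcap_jO_j$ be the set of complete cases. Define
$$ \nu_j=\#O_j-q,\qquad \nu=\min_j\nu_j,\qquad d=\#\Cs-\mathrm{rank}(X_\Cs). $$
Thus $d$ is the residual degrees of freedom (df) of a complete case analysis, with $d=0$ if $\Cs$ is empty. We assume throughout that
\begin{equation}\label{cond}
\mathrm{rank}(X_{O_j})=q \text{ for all } j,\qquad \nu\ge p,\qquad \nu>2p-b .
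\end{equation}
Condition \eqref{cond} asks that each variable, taken alone, be observed as many times as would be needed for a proper posterior with complete data. It says nothing about which variables are observed together.

Let $Y_o$ denote the observed entries and $y$ the vector of missing entries. The unnormalized posterior is
$$ \Pi(d\theta,dy)=|\Sigma|^{-b/2}\prod_{i=1}^nN(Y_i|B'x_i,\Sigma)\,dB\,d\Sigma\,dy . $$
Let $S(y)=Y'[I-X(X'X)^{-1}X']Y$, and let $R(y)$ be the corresponding correlation matrix. The completed variables are nearly collinear given $X$ when $\lambda(R(y))$ is small. Given $y$, the matrix $\Sigma$ is inverse Wishart with scale $S(y)$ and $a=n-q+b-p-1>p-1$ df. The marginal measure of $y$ is
\begin{equation}\label{pi}
\pi(dy)=c\,|S(y)|^{-a/2}\,dy .
\end{equation}

The state space $\Ys$ is the open set of $y$ for which $[X,Y]_{O_j}$ has full column rank for every $j$. This is the set on which the regressions below can be fitted with positive residual sums of squares. By \eqref{cond} it is described by the nonvanishing of a nonzero polynomial in $Y$. Hence its complement is Lebesgue null for almost every $Y_o$.

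\subsection{The posterior given monotone data}

Arrange the variables in some order and relabel them $1,\ldots,p$. A {\it monotone completion} is a sequence of sets $M_1\supseteq\cdots\supseteq M_p$ with $M_j\supseteq O_j$. Write $Y_M=\{Y_{ij}:i\in M_j\}$. Let $\beta_j$ and $\sigma_j^2$ be the coefficients and the error variance in the regression of variable $j$ on the covariates and variables $1,\ldots,j-1$. When this regression is fitted to the subjects in $M_j$, denote the design matrix by $Z_j^M$, the least squares estimate by $\hat\beta_j$ and the residual sum of squares by $\RSS_j^M$. The following factorization is well known \cite{anderson,schafer,tang}.

\begin{lemma}\label{factor}
Let $y\in\Ys$. Given $Y_M$, the pairs $(\beta_j,\sigma_j^2)$ are independent under $\Pi$, and
$$ \sigma_j^2\sim \RSS_j^M/\chi^2_{f_j},\qquad \beta_j|\sigma_j^2\sim N\big(\hat\beta_j,\ \sigma_j^2(Z_j^{M\prime}Z_j^M)^{-1}\big), $$
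where $f_j=\#M_j-q+b-2p+j-1>0$.
\end{lemma}

Indeed, the likelihood of $Y_M$ is the product of the $p$ regression likelihoods. Since $|\Sigma|=\prod_j\sigma_j^2$ and the Jacobian is $\prod_j(\sigma_j^2)^{p-j}$, the prior becomes $\prod_j(\sigma_j^2)^{p-j-b/2}\,d\beta_j\,d\sigma_j^2$. Lemma \ref{factor} is then the usual calculation for each regression.

\section{Stability of the imputation algorithms}\label{main}

\subsection{The algorithms}

A {\it monotone step} keeps $Y_M$ fixed, draws $\theta$ by Lemma \ref{factor}, and draws the remaining entries of $Y$ given $(\theta,Y_M)$. An {\it I step} keeps $\theta$ fixed and draws $y$ given $(\theta,Y_o)$. One iteration of each algorithm is as follows.
\begin{itemize}
\item[CE.] For $j=1,\ldots,p$, perform the monotone step in which variable $j$ is placed last and retained only on $O_j$, while the other variables are retained for all subjects.
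\item[DA.] Perform the monotone step with every $M_j=\{1,\ldots,n\}$, followed by an I step.
\item[MDA.] Perform the monotone step with $M_j=\bigcup_{l\ge j}O_l$, followed by an I step.
\end{itemize}

In step $j$ of CE, only the last regression affects the imputations. Its variance is drawn with $\#O_j-(q+p-1)+(b-2)$ df. At $b=2$ this is the ordinary residual df, and we recover the standard Bayesian linear regression imputation \cite{rubin,raghu,buuren}. In MDA the entries outside $Y_M$ do not affect later iterations, so in practice they are drawn only when a completed dataset is wanted.

Each algorithm defines a Markov chain $y^{(0)},y^{(1)},\ldots$ with a transition kernel $K$. Every step is a draw from a conditional distribution of $\Pi$. Therefore $\pi$ is invariant for $K$, whether or not it is finite.

\subsection{Classification}

\begin{theorem}\label{thm}
Assume \eqref{cond}. For Lebesgue almost every $Y_o$, the following hold for each of CE, DA and MDA, and for every starting value in $\Ys$.\\
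(a) If $d\ge p$ or $b<2$, the posterior is proper. The chain is positive Harris recurrent, and converges in total variation to $\pi/\pi(\Ys)$.\\
(b) If $d<p$ and $b=2$, the chain is Harris recurrent but has no stationary distribution. Moreover $\lambda(R(y^{(t)}))\to0$ in probability, and for every sufficiently small $\varepsilon>0$,
\begin{equation}\label{occupation}
\#\{t\le T:\lambda(R(y^{(t)}))\ge\varepsilon\}=T^{1/2+o(1)}\quad\text{almost surely as } T\to\infty.
\end{equation}
(c) If $d<p$ and $b>2$, the chain is transient and has no stationary distribution. Moreover $\lambda(R(y^{(t)}))\to0$ almost surely.
\end{theorem}

{\flushleft{\bf Notes:}}\\
1. Suppose that $X$ contains an intercept and $X_\Cs$ has maximal rank. Then $d\ge p$ means that the number of complete cases exceeds the total number $p+q-1$ of variables. If this fails, standard CE falls under (b), while DA and MDA with the Jeffreys prior fall under (c).\\
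2. Neither normality of the data nor missingness at random is assumed. There are finitely many patterns, so the exceptional data have probability zero whenever $Y$ has a density given $X$.\\
3. Taking $b=1$ in CE amounts to lowering the df of each chi-square draw by one. By (a), the modified algorithm converges for every pattern that satisfies the rank condition in \eqref{cond} and has $\nu\ge2p$.\\
4. The sufficiency of $d\ge p$ is of the same kind as the conditions of Li, Qin and Jones \cite{li}. The main content of the theorem is the case $d<p$.

\section{Proof of the classification}\label{proof}

When $d<p$, the missing values can be filled in so that all subjects lie on a hyperplane. We show that near such a completion the logarithm of the distance to the hyperplane can be compared with a random walk on $\{0,1,2,\ldots\}$ with conductances $2^{l(b-2)}$. This local comparison gives upper bounds on the time spent away from collinearity. For lower bounds we need control of the whole state space. It comes from Lemma \ref{factor}, by which the fluctuation of $\log|\Sigma|$ in a monotone step has a fixed distribution.

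\subsection{Preliminary lemmas}

The five lemmas below are proved in the Appendix. All statements are for almost every $Y_o$.

\begin{lemma}\label{kernel}
For every $y\in\Ys$, the distribution $K(y,\cdot)$ is equivalent to Lebesgue measure on $\Ys$. There are a ball $D\subset\Ys$ with $0<\pi(D)<\infty$ and a number $\delta>0$ such that $K(y,\cdot)\ge\delta\pi_D$ for $y\in D$, where $\pi_D=\pi(\cdot\cap D)/\pi(D)$.
\end{lemma}

The chain is therefore irreducible and aperiodic. We use the following standard facts about such chains \cite[Chapters 8--10, 13, 17 and 18]{meyn}. Write $N_T(A)=\#\{t\le T:y^{(t)}\in A\}$.
\begin{itemize}
\item[M1.] The chain is recurrent or transient. If it is recurrent, then $\sum_tK^t(y,A)=\infty$ whenever $\pi(A)>0$. If it is transient, then $\Ys$ is a countable union of sets $A$ with $\sup_y\sum_tK^t(y,A)<\infty$.
\item[M2.] A recurrent chain is Harris recurrent on an absorbing set with null complement. Our chain enters this set in one step, so recurrence implies Harris recurrence on $\Ys$.
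\item[M3.] A chain with a stationary distribution is recurrent, and a recurrent chain has only one $\sigma$-finite invariant measure up to a constant. Thus a stationary distribution exists if and only if $\pi(\Ys)<\infty$. In that case the Harris chain converges in total variation.
\item[M4.] Suppose that the chain is Harris recurrent and $A,F$ have finite positive measure. Then $N_T(F)/N_T(A)\to\pi(F)/\pi(A)$ almost surely. If $\pi(\Ys)=\infty$, then also $K^t(y,F)\to0$ for every $y$.
\end{itemize}
Lemma \ref{kernel} has one more consequence.
\begin{itemize}
\item[M5.] If a shift invariant event has probability one under some initial distribution, it has probability one from every starting value. Indeed, it has probability one from some point. Conditioning on the first step gives probability one from almost every point, and doing so again gives it from every point.
\end{itemize}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Pi)$, which contains $L^2(\pi)$ as the functions of $y$ alone. The $m$ steps of an iteration act on $L^2(\Pi)$ as conditional expectations, and so as orthogonal projections $P_1,\ldots,P_m$. Their product $P=P_1\cdots P_m$ agrees with $K$ on $L^2(\pi)$. For $0<\pi(A)<\infty$ and $1/2\le\rho<1$, put
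$$ \En(f)=\sum_{s=1}^m\|f-P_sf\|^2,\qquad G_\rho(A)=\sum_{t\ge0}\rho^t\langle1_A,K^t1_A\rangle . $$
The next lemma is a form of the Dirichlet principle for recurrence. See Eaton \cite{eaton} for reversible chains, and Gaudilli\`ere and Landim \cite{landim} for nonreversible ones.

\begin{lemma}\label{green}
(a) There is a nonnegative $f\in L^2(\pi)$ with
$$ \langle1_A,f\rangle=G_\rho(A),\qquad \En(f)\le4m^2G_\rho(A),\qquad (1-\rho)\|f\|^2\le G_\rho(A). $$
(b) Every $h\in L^2(\Pi)$ satisfies $\langle1_A,h\rangle^2\le 4\,G_\rho(A)\,[\En(h)+(1-\rho)\|h\|^2]$.
\end{lemma}

Let $F_\varepsilon=\{y\in\Ys:\lambda(R(y))\ge\varepsilon\}$.

\begin{lemma}\label{mass}
(a) $\pi(F_\varepsilon)<\infty$ for every $\varepsilon>0$.\\
(b) If $d\ge p$ or $b<2$, then $\Pi$ is finite.\\
(c) If $b=2$ and $\eta>0$, then $\Pi(\log|\Sigma|\ge-x)\le C(1+|x|)^{1+\eta}$ for all real $x$.
\end{lemma}

\begin{lemma}\label{local}
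Let $d<p$ and $b\ge2$. Then $\pi(\Ys)=\infty$. Moreover, there are a set $A_0$ with $0<\pi(A_0)<\infty$ and a constant $C$ with the following property. For every nonnegative $f\in L^2(\pi)$ there are numbers $\mu_0,\mu_1,\ldots\ge0$ such that
$$ \langle1_{A_0},f\rangle\le C\mu_0,\qquad \sum_{l\ge0}2^{l(b-2)}\mu_l^2\le C\|f\|^2,\qquad \sum_{l\ge0}2^{l(b-2)}(\mu_l-\mu_{l+1})^2\le C\En(f). $$
\end{lemma}

\begin{lemma}\label{test}
Let $b=2$ and $\eta>0$. Put $\psi(x)=\min\{1,\max(0,2+x)\}$ and $h_L=\psi(L^{-1}\log|\Sigma|)$. Then $\|h_L\|^2\le CL^{1+\eta}$ and $\En(h_L)\le CL^{\eta-1}$ for all $L\ge1$.
\end{lemma}

Theorem \ref{thm}(a) follows from Lemma \ref{mass}(b), M2 and M3. The absence of a stationary distribution in (b) and (c) follows from Lemma \ref{local} and M3. We now prove the remaining assertions.

\subsection{The transient case}

Let $d<p$ and $b>2$. Take $f$ from Lemma \ref{green}(a) with $A=A_0$, and the corresponding $\mu_l$ from Lemma \ref{local}. Then $\mu_l\to0$. Since $\sum_l2^{-l(b-2)}<\infty$, the Cauchy--Schwarz inequality gives
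$$ G_\rho(A_0)^2\le C\mu_0^2\le C\Big(\sum_l|\mu_l-\mu_{l+1}|\Big)^2\le C\En(f)\le CG_\rho(A_0). $$
Thus $G_\rho(A_0)$ stays bounded as $\rho\to1$, and the chain is transient by M1.

Let $K^*$ be the time reversal of $K$ with respect to $\pi$. The function $g=\sum_tK^{*t}1_{A_0}$ has a finite integral over $A_0$. Hence $A_1=A_0\cap\{g\le C_1\}$ has positive measure for some $C_1$. Stopping the reversed chain at its first visit to $A_1$ gives $\sum_tK^{*t}1_{A_1}\le C_1$ almost everywhere. By Lemma \ref{mass}(a),
$$ \sum_t\langle1_{A_1},K^t1_{F_\varepsilon}\rangle=\sum_t\langle K^{*t}1_{A_1},1_{F_\varepsilon}\rangle\le C_1\pi(F_\varepsilon)<\infty . $$
So the chain started from $\pi_{A_1}$ visits $F_\varepsilon$ only finitely often. By M5 this is true from every starting value. Letting $\varepsilon\to0$ along a sequence proves (c).

\subsection{The null recurrent case}

Let $d<p$, $b=2$ and $0<\eta<1$. Let $A$ be any set of finite positive measure. Since $h_L\uparrow1$, we have $\langle1_A,h_L\rangle\to\pi(A)$ as $L\to\infty$. Lemmas \ref{green}(b) and \ref{test} with $L=(1-\rho)^{-1/2}$ give
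\begin{equation}\label{lower}
G_\rho(A)\ge c(1-\rho)^{-(1-\eta)/2}\quad\text{for $\rho$ near } 1 .
\end{equation}
By M1 and M2, the chain is Harris recurrent. Lemma \ref{mass}(a) and M4 then show that $\lambda(R(y^{(t)}))\to0$ in probability.

For the upper bound in \eqref{occupation}, again take $f$ from Lemma \ref{green}(a) with $A=A_0$. For each integer $L\ge1$, Lemma \ref{local} provides an index $l<L$ with $\mu_l^2\le C\|f\|^2/L$, and $(\mu_0-\mu_l)^2\le CL\En(f)$. Therefore
$$ G_\rho(A_0)^2\le C\left[\frac{\|f\|^2}{L}+L\En(f)\right]\le C\left[\frac1{L(1-\rho)}+L\right]G_\rho(A_0). $$
Choose $\rho=1-1/T$ and $L=\lceil\sqrt T\rceil$ with $T\ge2$. As $\rho^t\ge1/4$ for $t\le T$, the chain started from $\pi_{A_0}$ has $\E N_T(A_0)\le C\sqrt T$. Markov's inequality and the Borel--Cantelli lemma along the powers of two yield $N_T(A_0)=O(T^{1/2+\eta})$ almost surely.

For the lower bound, start the chain from $\pi_D$. By Lemma \ref{kernel}, we may construct it so that each visit to $D$ is followed, with probability $\delta$, by a fresh draw from $\pi_D$. The times $T_1<T_2<\cdots$ of these draws have independent and identically distributed gaps $\tau_1=T_1,\tau_2,\ldots$, and
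$$ \frac1{1-\E\rho^{\tau_1}}=1+\sum_{i\ge1}\E\rho^{T_i}=1+\frac{\delta\rho\,G_\rho(D)}{\pi(D)} . $$
Taking $\rho=1-1/T$ and using \eqref{lower}, we get
$$ \Pr(\tau_1>T)\le\frac{1-\E\rho^{\tau_1}}{1-\rho^T}\le CT^{-(1-\eta)/2}. $$
Since $\eta$ is arbitrary, $\E\tau_1^u<\infty$ for each $0<u<1/2$. The strong law gives $T_i^u\le\tau_1^u+\cdots+\tau_i^u=O(i)$ almost surely. Each $T_i$ is preceded by a visit to $D$, so $\liminf_T N_T(D)/T^u>0$ almost surely.

By M5, both bounds hold from every starting value. By M4, they carry over to $F_\varepsilon$ as soon as $\varepsilon$ is small enough that $\pi(F_\varepsilon)>0$. This proves \eqref{occupation} and completes the proof of Theorem \ref{thm}.

\section{Numerical examples}\label{examples}

\subsection{A planned missingness design}

Consider three variables and an intercept. Divide the subjects into three equal groups, and omit a different variable in each group. Every pair of variables is observed in $n/3$ subjects, so all means, variances and correlations can be estimated at the usual rate. But $d=0$. Any plane whose three coefficients are nonzero can be made to contain all $n$ subjects, because each subject has one free entry.

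For every $n=9,12,\ldots$, we have $\nu=2n/3-1\ge5$, and \eqref{cond} holds for $b\ge2$. Standard CE is therefore null recurrent, and DA and MDA under the Jeffreys prior ($b=4$) are transient. For $n\ge12$, CE with one df subtracted converges.

\subsection{Entries missing completely at random}

Let $X$ consist of an intercept, and suppose that each entry is missing independently with probability $\phi$. The number of complete cases is binomial with mean $n(1-\phi)^p$. Under \eqref{cond}, the standard algorithms have a stationary distribution exactly when this number is at least $p+1$. Table \ref{tab} gives the sample size at which its mean reaches $p+1$. This grows exponentially in $p$, whereas \eqref{cond} needs only about $2p/(1-\phi)$ subjects when $b=1$.

\begin{table}[htb]
\centering
\begin{tabular}{lccc}\hline
 & $p=20$ & $p=50$ & $p=100$\\\hline
$\phi=0.05$ & $59$ & $660$ & $1.7\times10^4$\\
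$\phi=0.10$ & $170$ & $9900$ & $3.8\times10^6$\\
$\phi=0.20$ & $1800$ & $3.6\times10^6$ & $5.0\times10^{11}$\\\hline
\end{tabular}
\caption{The sample size $(p+1)/(1-\phi)^p$, to two significant digits.}\label{tab}
\end{table}

\section{Discussion}\label{discussion}

We have determined when the CE, DA and MDA algorithms for the normal linear model converge under determinant power priors. Failures of CE are often attributed to incompatible conditional models. Here the conditional models are compatible, they may be correctly specified, and all parameters may be well identified. The chain still has no stationary distribution if complete cases are scarce. The assumption of positive Harris recurrence in the large sample theory \cite{liu} thus fails at every sample size satisfying \eqref{cond} for designs without complete cases.

Theorem \ref{thm} concerns long runs on a fixed dataset. It does not imply that a short run gives poor imputations. By invariance, a chain started from $\pi_A$ enters a set $F$ during its first $T$ iterations with probability at most $T\pi(F)/\pi(A)$. If a region of small mass separates the plausible imputations from the singular ones, the escape may take very long. In that case the output reflects the starting region and the run length, and not a limiting distribution. Choosing $b<2$ provides a proper target at no computational cost, although we have not bounded the rate of convergence to it.

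The theorem excludes a Lebesgue null set of data, which may matter for heavily rounded measurements. It does not cover predictive mean matching, ridge penalties, regressions on selected predictors or categorical variables. For monotone steps in those settings there need not be an analogue of Lemma \ref{factor}, and a different argument would be required.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{kernel}}

For DA and MDA, the transition density is $\int\Pi(\theta|Y_M)\,\Pi(y'|\theta)\,d\theta$. The integrand is positive and continuous in $(y,y')$. Hence the density is positive, and it is lower semicontinuous by Fatou's lemma.

For CE, the state after step $j$ takes its first $j$ columns from $y'$ and the others from $y$. It belongs to $\Ys$ unless a certain polynomial in $y'$ vanishes, and this polynomial is nonzero at $y'=y$. For almost every $y'$, the transition density is therefore a product of positive multivariate t densities. It is continuous near every point $(y,y)$ with $y\in\Ys$.

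In all three cases the density is bounded below on $D\times D$ for a small closed ball $D\subset\Ys$. The density of $\pi$ is bounded on $D$, and the lemma follows.

\subsection{Proof of Lemma \ref{green}}

Write $G=G_\rho(A)$. For any $f$, we have $0\le\|f\|^2-\|Pf\|^2\le2\langle f,f-Pf\rangle$, and the same holds for the adjoint $P^*=P_m\cdots P_1$.

(a) Let $f=\sum_t\rho^tK^t1_A$. Then $1_A=f-\rho Pf$, so
\begin{equation}\label{split}
G=\langle1_A,f\rangle=\rho\langle f,f-Pf\rangle+(1-\rho)\|f\|^2 .
\end{equation}
Put $f^{[m+1]}=f$ and $f^{[s]}=P_sf^{[s+1]}$. By orthogonality,
$$ \sum_{s=1}^m\|f^{[s+1]}-f^{[s]}\|^2=\|f\|^2-\|Pf\|^2\le2G/\rho\le4G . $$
Since $f^{[s]}$ is in the range of $P_s$, we have $\|f-P_sf\|^2\le\|f-f^{[s]}\|^2\le4mG$. Summing over $s$ proves (a).

(b) Let $g=\sum_t\rho^tP^{*t}1_A$. Equation \eqref{split} holds with $(g,P^*)$ in place of $(f,P)$. Put $g^{[0]}=g$ and $g^{[s]}=P_sg^{[s-1]}$. Then $g^{[s-1]}-g^{[s]}$ is orthogonal to the range of $P_s$, and $\sum_s\|g^{[s-1]}-g^{[s]}\|^2\le2G/\rho$. We have
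$$ \langle1_A,h\rangle=\rho\sum_{s=1}^m\langle g^{[s-1]}-g^{[s]},h-P_sh\rangle+(1-\rho)\langle g,h\rangle . $$
Its absolute value is at most $\sqrt{2G\En(h)}+\sqrt{(1-\rho)G}\,\|h\|$, which proves (b).

\subsection{Proof of Lemma \ref{mass}}

\subsubsection{The marginal measure of $\Sigma$}

Let $z_j$ be a vector of $\nu_j$ orthonormal contrasts of the observed values of variable $j$, orthogonal to the columns of $X_{O_j}$. Under the model, $z=(z_1,\ldots,z_p)$ is $N(0,V(\Sigma))$, where $V$ is linear in $\Sigma$ and $V(I)=I$. Denote its density by $\ell(z|\Sigma)$.

The data $Y_o$ are in linear one-to-one correspondence with $z$ together with the $p$ separate least squares estimates of the columns of $B$. The matrix $B$ is a location parameter for these estimates. Integrating out $y$ and $B$ therefore gives
$$ \Pi(d\Sigma)=c\,|\Sigma|^{-b/2}\ell(z|\Sigma)\,d\Sigma . $$

Given the first $j-1$ complete columns of $Y$, the covariance of $z_j$ is $\sigma_j^2I$. Its covariance given only $z_1,\ldots,z_{j-1}$ is at least as large. Since $\sigma_j^2\ge\lambda(\Sigma)$,
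$$ |V(\Sigma)|\ge\prod_j(\sigma_j^2)^{\nu_j}\ge|\Sigma|^\nu\lambda(\Sigma)^\kappa,\qquad \kappa=\sum_j(\nu_j-\nu). $$
Let $S_\Cs$ be the residual sum of squares and products matrix of the complete cases, with $S_\Cs=0$ if $d=0$. The $d\times p$ matrix of orthonormal complete case contrasts is a linear function of $z$, with covariance $\Sigma\otimes I_d$. A linear map cannot increase the Mahalanobis norm, so $z'V(\Sigma)^{-1}z\ge\tr(\Sigma^{-1}S_\Cs)$. Thus
\begin{equation}\label{likbound}
\ell(z|\Sigma)\le C|\Sigma|^{-\nu/2}\lambda(\Sigma)^{-\kappa/2}\exp[-\tr(\Sigma^{-1}S_\Cs)/2].
\end{equation}

\subsubsection{Bounds for fixed data}

On $\{\lambda(\Sigma)\ge\varepsilon\}$, inequality \eqref{likbound} bounds the density of $\Pi(d\Sigma)$ by
$$ C|\Sigma|^{-(\nu+b)/2}\exp[-c\,\tr(\Sigma^{-1})]. $$
This inverse Wishart kernel is integrable because $\nu+b>2p$. If $d\ge p$, then $S_\Cs$ is positive definite for almost every $Y_o$. Half of the exponent in \eqref{likbound} then absorbs $\lambda(\Sigma)^{-\kappa/2}$, so the same bound holds for all $\Sigma$. This proves (b) for $d\ge p$.

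Given $y$, the matrix $S^{-1/2}\Sigma S^{-1/2}$ has a fixed inverse Wishart distribution. Hence $\Sigma-S$ is positive definite with a fixed positive probability, and
$$ \pi(\lambda(S)\ge\varepsilon)\le C\,\Pi(\lambda(\Sigma)\ge\varepsilon)<\infty . $$
Also $S_{jj}\ge|z_j|^2>0$ for almost every $Y_o$, so that $\lambda(S)\ge\lambda(R)\min_j|z_j|^2$. This proves (a).

\subsubsection{Bounds obtained by averaging over the data}

By the convolution formula for normal densities and \eqref{likbound},
$$ \int\ell(z|\Sigma)N(z|0,I)\,dz=\ell(0|I+\Sigma)\le C|I+\Sigma|^{-\nu/2}. $$
Let $g\ge0$ be a function of $\Sigma$. By Tonelli's theorem, $\int g\,d\Pi<\infty$ for almost every $Y_o$ provided that
\begin{equation}\label{average}
\int g(\Sigma)\,|\Sigma|^{-b/2}|I+\Sigma|^{-\nu/2}\,d\Sigma<\infty .
\end{equation}
For $2p-\nu<s<2$, the matrix beta integral of the second kind \cite{gupta} is
$$ J(s)=\int|\Sigma|^{-s/2}|I+\Sigma|^{-\nu/2}\,d\Sigma=\frac{\Gamma_p(\frac{p+1-s}2)\,\Gamma_p(\frac{\nu+s-p-1}2)}{\Gamma_p(\frac\nu2)}, $$
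where $\Gamma_p(x)$ is a constant multiple of $\prod_{i=0}^{p-1}\Gamma(x-i/2)$. If $b<2$, then \eqref{average} holds with $g=1$, which completes (b).

If $b=2$, then $\nu\ge2p-1$, and $J(2-2u)\le C/u$ for $0<u\le1/4$. Hence \eqref{average} holds for $g(\Sigma)=\int_0^{1/4}u^\eta|\Sigma|^u\,du$. When $\log|\Sigma|\ge-x$ and $x\ge4$, restricting this integral to $u\le1/x$ gives $g\ge cx^{-1-\eta}$. This proves (c) for $x\ge4$, and smaller $x$ follow by monotonicity. It suffices to consider rational $\eta$, so one null set serves for all $\eta$.

\subsection{Proof of Lemma \ref{local}}

\subsubsection{Coordinates near a singular completion}

Add $q-\mathrm{rank}(X_\Cs)$ subjects to $\Cs$ so that the rank of the covariates becomes $q$. The resulting set has $q+d\le q+p-1$ members. Enlarge it to a set $I$ with exactly $q+p-1$ members. Each of the other $k=n-q-p+1\ge1$ subjects is incomplete. Select one missing entry $(i,j_i)$ for each of them, and let $\omega$ collect the missing entries not selected.

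Let $Z_j$ be the matrix $[X,Y]$ with variable $j$ deleted. Since $X_I$ has rank $q$, the determinant of the square matrix $(Z_j)_I$ is a nonzero polynomial in $Y_I$. For almost every $Y_o$, we can therefore choose a compact box $\Omega$ of positive volume such that all $(Z_j)_I$ are invertible for $\omega\in\Omega$. If $\omega$ has no components, $\Omega$ is a point of unit mass.

For $\omega\in\Omega$, there is a unique pair $(v,\gamma)$ with $Y_Iv=X_I\gamma$ and $v_1=1$. It is continuous in $\omega$, and no $v_j$ vanishes because $(Z_j)_I$ is invertible. Put
$$ r=(v'Y_i-\gamma'x_i)_{i\notin I}\in\mathbb{R}^k . $$
Each $r_i$ is an affine function of the selected entry in row $i$, with slope $v_{j_i}$. Thus $(\omega,r)$ are coordinates for $y$, and $dy\asymp d\omega\,dr$. We work on $\Omega\times(0,1]^k$, where $Y$ is bounded.

Let $\RSS_j$ be the residual sum of squares of variable $j$ on $Z_j$, using all $n$ subjects. It is the minimum over $\xi$ of
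$$ |(Yv-X\gamma)/v_j+Z_j\xi|^2 . $$
Taking $\xi=0$ gives $\RSS_j\le C|r|^2$. At the minimizer, the rows in $I$ show that $|\xi|\le C\sqrt{\RSS_j}$, and the remaining rows then show that $|r|\le C\sqrt{\RSS_j}$. Hence $\RSS_j\asymp|r|^2$ for every $j$.

We also have $|S|=\RSS_j\,|Z_j'Z_j|/|X'X|$. Here $|Z_j'Z_j|$ is bounded above, and is bounded below by the squared determinant of $(Z_j)_I$. Since $a=k+b-2$, equation \eqref{pi} becomes
$$ \pi(dy)\asymp|r|^{-(k+b-2)}\,d\omega\,dr . $$

Let $Q_l=(2^{-l-2},2^{-l}]^k$ for $l\ge0$, and let $U_l$ be the uniform distribution on $Q_l$. Uniformly in $l$,
\begin{equation}\label{shell}
\pi(dy)\asymp2^{l(b-2)}\,d\omega\,U_l(dr)\quad\text{on }\Omega\times Q_l .
\end{equation}
No point belongs to more than two of these cubes. Thus $\pi(\Ys)=\infty$ for $b\ge2$.

\subsubsection{A lower bound for $\En$}

For a selected entry $e=(i,j)$, let $P_e$ be the conditional expectation given $\theta$ and all other entries. The I step of DA and MDA, and step $j$ of CE, condition on less information than $P_e$. Hence, for $f\in L^2(\pi)$,
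\begin{equation}\label{single}
\En(f)\ge\|f-P_ef\|^2=\frac12\int\pi(dy)\int q_e(y,y_e')\,[f(y)-f(y')]^2\,dy_e' .
\end{equation}
Here $y'$ differs from $y$ only at $e$. The density $q_e(y,\cdot)$ results from drawing $\theta$ given the completed data, and then redrawing entry $e$ given $\theta$ and the other entries.

Apply Lemma \ref{factor} to the completed data with variable $j$ placed last. It shows that $q_e(y,\cdot)$ is a t density with $a$ df, centered at the fitted value for entry $e$. Its squared scale is $(1+H_i)\RSS_j/a$, where $H_i\in[0,1]$ is the leverage of subject $i$.

Suppose that $y$ and $y'$ both lie in $\Omega\times Q_l$. The scale is then of order $2^{-l}$. Also $|y_e'-y_e|\le C2^{-l}$, and $y_e$ is within $\sqrt{\RSS_j}\le C2^{-l}$ of the fitted value. It follows that $q_e(y,y_e')\ge c2^l$.

Let $m_l(\omega)$ and $s_l^2(\omega)$ be the mean and variance of $f(\omega,\cdot)$ under $U_l$. The Efron--Stein inequality \cite[Theorem 3.1]{blm} bounds $s_l^2$ by half the sum, over the $k$ coordinates, of the mean squared change in $f$ when that coordinate is redrawn independently. The density of such a redraw is $(4/3)2^l$. Summing \eqref{single} over the selected entries and using \eqref{shell}, we obtain
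\begin{equation}\label{variance}
\sum_{l\ge0}2^{l(b-2)}\int_\Omega s_l^2\,d\omega\le C\En(f).
\end{equation}

The set $Q_l\cap Q_{l+1}$ has probability at least $3^{-k}$ under both $U_l$ and $U_{l+1}$. Comparing both means with the mean over this set gives
$$ |m_l-m_{l+1}|\le3^{k/2}(s_l+s_{l+1}). $$
Take $A_0=\Ys\cap(\Omega\times Q_0)$ and $\mu_l=(\int_\Omega m_l^2\,d\omega)^{1/2}$. The first two inequalities of the lemma follow from \eqref{shell} and the Cauchy--Schwarz inequality. The third follows from \eqref{variance}, because $(\mu_l-\mu_{l+1})^2\le\int_\Omega(m_l-m_{l+1})^2\,d\omega$.

\subsection{Proof of Lemma \ref{test}}

The function $h_L$ lies in $[0,1]$ and vanishes when $\log|\Sigma|\le-2L$. Lemma \ref{mass}(c) gives the bound on $\|h_L\|^2$. An I step does not change $\Sigma$, and contributes nothing to $\En(h_L)$.

Consider a monotone step $P_s$. By Lemma \ref{factor},
$$ \log|\Sigma|=\Lambda-W,\qquad \Lambda=\sum_j\log\RSS_j^M,\qquad W\sim\sum_j\log\chi^2_{f_j}, $$
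with independent chi-square variables. The quantity $\Lambda$ is a function of $Y_M$. The conditional distribution of $W$ does not depend on $Y_M$, has all moments, and gives positive probability to $\{W\le0\}$. Lemma \ref{mass}(c) therefore implies
$$ \Pi(\Lambda\ge-x)\le\frac{\Pi(\log|\Sigma|\ge-x)}{\Pr(W\le0)}\le C(1+|x|)^{1+\eta}. $$

Let $W'$ be an independent copy of $W$, and let $\E$ refer to this pair. The function $\psi$ has Lipschitz constant one. The difference below vanishes unless $\Lambda\ge W-2L$ or $\Lambda\ge W'-2L$. By symmetry and Tonelli's theorem,
\begin{align*}
\|h_L-P_sh_L\|^2&=\frac12\int\E\left[\psi\Big(\frac{\Lambda-W}L\Big)-\psi\Big(\frac{\Lambda-W'}L\Big)\right]^2d\Pi\\
&\le CL^{-2}\,\E\left[(W-W')^2(1+2L+|W|)^{1+\eta}\right]\le CL^{\eta-1}.
\end{align*}
Summing over the steps proves the lemma.

\end{document}
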